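\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\pop}{\mathrm{pop}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Synthetic Control without a Factor Model:\\ Sharp Rates under Dynamic Selection on Unobservables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the synthetic control (SC) method in staggered designs where adoption responds to unobserved heterogeneity and to the entire history of outcomes. Each unit follows its own Markov process. Its dynamics and its exposure to unobserved aggregate shocks are arbitrary functions of a latent type. We propose a sequential SC estimator of dynamic effects. With $n$ units, $T$ pre-treatment periods, and discrete or linear dynamics, its mean squared error is of order $1/n+\log(T)/T$, and we prove that no estimator does better. The bound places no rank, dimension, or smoothness condition on the heterogeneity. It requires instead that past and future aggregate shocks have comparable distributions. When the balanced features approximate the odds of adoption, the error is smaller and the estimator is asymptotically normal.
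\end{abstract}

\section{Introduction}

Units rarely adopt a policy at random dates. They differ in permanent ways that the researcher does not see, and they react to what has just happened to them. Difference-in-Differences removes the first source of bias when heterogeneity is additive, but it generally fails under the second \citep{ac1985,ghanem2022}. Dynamic panel models handle both, provided that the researcher writes down the right one.

\citet{ah2023}, henceforth AH, proposed the SC method \citep{ag2003,adh2010} as a way around this choice. They showed that balancing pre-treatment outcomes controls for both kinds of selection in a range of linear factor models. Their analysis leaves three questions. First, it assumes that the balanced features approximate the conditional mean of the future outcome, and their simulations show a breakdown once units differ in persistence. How much heterogeneity can one estimator tolerate? Second, their theorems cover a single adoption date. Can one estimate dynamic effects when later cohorts leave the control group in response to their outcomes? Third, they give only upper bounds. Could another method extract more from the same panel?

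We answer these questions in a model with no factor structure. A unit's untreated outcomes depend on an observed state, a latent type, and unobserved aggregate shocks. Types and shocks can be infinite-dimensional, and they can enter in any measurable way. The probability of adoption is an arbitrary function of the type and the whole past, bounded away from one. The main restriction is that the distribution of the next aggregate shock always stays within a constant factor of a fixed distribution.

The estimator changes the SC method in two ways. Instead of a unit's past outcomes, it balances the outcomes that followed past dates on which the unit was in a state like its current one. And whenever some control units adopt, it passes their weight to a synthetic control built from those that remain.

Our main result is a finite-sample bound. If the state is discrete, or enters linearly with unit-specific random coefficients, the mean squared error at any fixed horizon is at most a constant times
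\[
\frac1n+\frac{\log T}{T}.
\]
The constant does not depend on the space of types, and the relative size of $n$ and $T$ is unrestricted. We prove a matching lower bound, including the logarithm. We also show that this generality costs almost nothing. In the additive two-way model, selection on past outcomes can produce two populations with identical observable distributions whose effects differ by order $T^{-1/2}$.

Faster rates therefore have to come from restrictions on selection, and the estimator exploits them automatically. If the features approximate the odds of adoption with error $a$, the second term falls to $a^2\log(T)/T$, which is again optimal. When this term is negligible, a version of the estimator is asymptotically normal. It is then equivalent to the doubly robust estimator of an analyst who observes all the latent variables. For smooth low-dimensional selection this happens once $T/\log T\gg\sqrt n$, however complex the heterogeneity in outcomes is.

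These results rest on one inequality. In our model a unit's conditional mean cannot be recovered at any uniform rate, so arguments that begin by estimating it do not apply. We show that this step is unnecessary. Any weights that balance the past also balance the future, up to a slack of order $\log(T)/T$ that does not depend on how the weights were chosen.

The closest work studies nonparametric panels by matching units with similar histories. \citet{feng2020}, \citet{ai2025}, and \citet{dhz2026} treat static models that are smooth in a finite-dimensional type. \citet{zhang2026} extends this approach to dynamic outcomes, dynamic selection, and staggered adoption, and obtains root-$n$ inference. He assumes a finite-dimensional type, weak dependence, histories that are informative about the distance between types, and selection on the type and the current state. We need none of these conditions for our error bound, and we determine the minimax rate. On the other hand, he conditions on the path of aggregate shocks, as do AH, while we use its randomness. The models are therefore not nested. \citet{ak2026} identify effects in short panels when outcomes follow a finite mixture of Markov chains.

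Several ingredients come from other literatures. Sequential reweighting is standard when confounders are observed \citep{rhb2000}, and \citet{vb2021} combine sequential balancing with local projections \citep{jorda2005}. Passing weight to the remaining units recalls the algorithm of \citet{efron1967} for censored data, and our features adapt forecasting by analogues \citep{lorenz1969}. Ridge-penalized SC weights are studied by \citet{bfr2021} and \citet{hirshberg2021}. \citet{iv2023} analyze SC with random factors in a linear model, and \citet{chen2023} gives model-free regret bounds relative to the best fixed weights. We compare balancing weights with inverse probability weights as in \citet{hw2021}. Our matrix inequality combines the supermartingale of \citet{tropp2011} with a device that \citet{minsker2017} used to remove dimension factors.

The analysis has limits. Outcomes are bounded and the horizon is fixed. Our condition on aggregate shocks excludes stochastic trends in the factors and shocks of an unprecedented kind. For nonlinear dynamics in a continuous state we obtain a polynomial rate but do not show that it is optimal.

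Section \ref{sec:method} describes the estimator and the model, and Section \ref{sec:results} states the general results. Section \ref{sec:models} applies them to dynamic panel models. Section \ref{sec:conc} concludes. All proofs are in the appendix.

\paragraph{Notation:} $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\preceq$ is the semidefinite order. Products of vectors in $\R^n$ are taken entrywise. A vector placed before a matrix scales its rows. We write $a_n\gg b_n$ if $b_n/a_n\to0$.

\section{SC method}\label{sec:method}

\subsection{Estimation Approach}

We observe $n$ units in periods $1,\dots,T_0+h$. Unit $i$ adopts an absorbing treatment at date $G_i$, possibly $\infty$. Its observed outcome is $Y_{it}^{\obs}$. Before adoption we write this outcome as $Y_{it}$, and we also observe a state $S_{it}$, such as the last few outcomes and covariates. We study the cohort $D_i:=\mathbf 1\{G_i=T_0+1\}$ in its $h$-th treated period. Any cohort can play this role, since other units may adopt earlier or later. Let
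\[
R_i^j:=\mathbf 1\{G_i>T_0+j\},\qquad \bar\pi:=\frac1n\sum_iD_i,\qquad T:=T_0-h,
\]
and assume $T\ge\max\{h,2\}$. The estimator has steps $j=1,\dots,h$. In step $j$ we write $s:=T_0+j-1$ for the current date and $l:=h-j+1$ for the remaining horizon.

\paragraph{Features:} Choose a basis $z(\cdot)\in\R^k$ with $\|z(\cdot)\|\le1$ and a threshold $\kappa\in(0,1]$. Set $Z_{it}:=z(S_{it})$ and $\hat\Sigma_i:=\frac1T\sum_{t=1}^TZ_{it}Z_{it}^\top$. In step $j$, let $q_i$ be the minimum-norm solution of $\hat\Sigma_iq=Z_{is}$ if there is a solution with norm at most $1/\kappa$. Otherwise set $q_i=0$ and call the unit \emph{unmatched}. The features of unit $i$ are
\begin{equation}\label{eq:features}
\varphi_i^j:=\left(1,\ \Big(\frac{K_{it}}{\sqrt T}\Big)_{t\le T},\ \Big(\frac{K_{it}Y_{i,t+l}}{\sqrt T}\Big)_{t\le T},\ \varphi_i^{j,+}\right),\qquad K_{it}:=q_i^\top Z_{it}.
\end{equation}
The optional block $\varphi_i^{j,+}$ is any function of the unit's history through date $s$ with norm at most one. It can be infinite-dimensional, because only inner products matter. Let $\Phi^j$ be the matrix with rows $\varphi_i^j$.

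If $z\equiv1$, then $K_{it}=1$ and the features are the past outcomes. If $z$ lists indicators of a discrete state, then $K_{it}$ marks the past dates on which the unit was in its current state, scaled by their inverse frequency. In general, the time average of $K_{it}Y_{i,t+l}$ is a forecast from the unit's own local projection. We balance the $T$ terms separately, because their average would hide the unit's exposure to aggregate shocks.

\paragraph{Weights:} Let $\mathcal X$ be either $\R^n_+$ or $\R^n$. Start from $\hat w^0:=D$ and $b^1:=R^0$. For $j=1,\dots,h$ compute
\begin{equation}\label{eq:step}
\begin{aligned}
\hat x^j&:=\argmin_{x\in\mathcal X}\ \Big\|\frac1n\sum_i\big\{(1-R_i^j)b_i^j-R_i^jx_i\big\}\varphi_i^j\Big\|^2+\frac{\zeta_j}{n}\|x\|^2,\\
\hat v^j&:=(1-R^j)b^j-\hat x^j,\qquad \hat w^j:=\hat w^{j-1}-\hat v^j,\qquad b^{j+1}:=\hat w^j .
\end{aligned}
\end{equation}
The penalty $\zeta_j>0$ forces $\hat x^j$ to vanish on units that have adopted. Step 1 builds a synthetic control for the cohort. Each later step builds one for the control units that have just left. The estimator is
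\[
\hat\tau:=\frac1{n\bar\pi}\sum_i(D_i-\hat w_i^h)Y^{\obs}_{i,T_0+h}.
\]
For $h=1$ and $z\equiv1$ this is the usual SC estimator with a ridge penalty, except that the adding-up constraint is imposed through the constant feature.

\subsection{Estimation Target}

\begin{assumption}\label{as:po}\textsc{(Untreated paths)}\\
Each unit has an untreated path $(Y_{it},S_{it})_{t\le T_0+h}$ with $|Y_{it}|\le1$, and this path is observed for $t<G_i$.
\end{assumption}

Abbreviate $Y_i:=Y_{i,T_0+h}$ and $Y_i^{\obs}:=Y^{\obs}_{i,T_0+h}$. The target is the cohort's in-sample effect, $\tau:=\frac1{n\bar\pi}\sum_iD_i(Y_i^{\obs}-Y_i)$. By \eqref{eq:step},
\begin{equation}\label{eq:telescope}
\bar\pi(\hat\tau-\tau)=\frac1n\sum_{j=1}^h(\hat v^j)^\top Y .
\end{equation}
We state results for this product and set it to zero if the cohort is empty.

Unit $i$ has a latent type $\eta_i$ in an arbitrary measurable space. Period $t$ has a latent aggregate shock $\psi_t$ in a Polish space. Let $(\cH_t)_{t\ge0}$ be a filtration such that $\cH_t$ contains all types, the shocks through $t$, and all untreated paths through $t$. Write $\cH:=\cH_{T_0+h}$.

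\begin{assumption}\label{as:sel}\textsc{(Dynamic selection)}\\
Given $\cH$, the dates $G_i$ are independent across units. The hazard $\pi_{it}:=\P(G_i=t\mid G_i\ge t,\cH)$ is $\cH_{t-1}$-measurable and is at most $1-\epsilon$ for some $\epsilon>0$.
\end{assumption}

This is a version of the sequential latent unconfoundedness in Section 5 of AH. The hazard can depend on the type, on every past outcome, and on past aggregate shocks.

\begin{assumption}\label{as:dyn}\textsc{(Heterogeneous dynamics)}\\
For $l\le h$ there are constants $|\lambda_{t,l}|\le1$ and a measurable function $|m_l|\le1$ such that, given $\cH_t$ and $\psi_{t+1:t+l}$, the outcomes $Y_{i,t+l}$ are uncorrelated across units and have means
\[
\lambda_{t,l}+m_l(\eta_i,S_{it},\psi_{t+1:t+l}).
\]
\end{assumption}

The constants $\lambda_{t,l}$ allow for a common trend. The function $m_l$ is unknown, and we never restrict how it depends on the type or the shocks in our error bounds.

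\begin{assumption}\label{as:shocks}\textsc{(Comparable shocks)}\\
There are a probability measure $Q$ and $\gamma\in(0,1]$ such that $\gamma Q\le\P(\psi_{t+1}\in\cdot\mid\cH_t)\le\gamma^{-1}Q$ for all $t$.
\end{assumption}

Independent and identically distributed shocks satisfy this with $\gamma=1$. It also holds for any process, stationary or not, whose conditional densities are bounded above and below. The assumption takes the place of the identifiability condition of AH (their Assumption 2.3).

\subsection{Examples}\label{sec:examples}

In each example the $u_{it}$ are i.i.d.\ and independent of the types, the initial states, and the aggregate shocks. Outcomes are bounded and suitably scaled, so Assumption \ref{as:dyn} holds.

\paragraph{Nonseparable factor model:} Let $Y_{it}=\lambda_t+g(\eta_i,\psi_t,u_{it})$ for any measurable $g$. No state is needed, and we take $z\equiv1$ and $\kappa=1$. This covers interactive fixed effects with any number of factors of any strength.

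\paragraph{Discrete states:} Let $(Y_{it},S_{it})=F(\eta_i,\psi_t,S_{i,t-1},u_{it})$, where $S_{it}$ takes $k$ values and $F$ is any measurable function. We take $z$ to be the state indicators. This covers dynamic binary choice with a fixed lag order, an unknown link, unit-specific state dependence, and arbitrary interactions between types and shocks.

\paragraph{Heterogeneous persistence:} Let $S_{it}=\alpha(\eta_i,\psi_t)+\Theta(\eta_i,\psi_t)S_{i,t-1}+u_{it}$, with bounded coefficients, mean-zero $u_{it}$, and a bounded state. The outcome is one coordinate of $S_{it}$. We take $z(S)$ proportional to $(1,S)$. Units now differ in persistence, which is the source of the failure in the simulations of AH.

\medskip
In all three examples the basis is \emph{exact}: $m_l(\eta,S,\psi)=z(S)^\top\beta_l(\eta,\psi)$ for some functions $\beta_l$.

\section{Theoretical results}\label{sec:results}

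Two quantities enter our bounds. The first measures how well the basis captures the role of the observed state. With $Q^l$ the product measure, define
\[
\delta_{ij}^2:=\int\Big\{m_l(\eta_i,S_{is},\psi)-\frac1T\sum_{t=1}^TK_{it}\,m_l(\eta_i,S_{it},\psi)\Big\}^2dQ^l(\psi),\qquad \delta^2:=\frac1n\sum_{i,j}\E\delta_{ij}^2 .
\]
If the basis is exact, then $\delta_{ij}=0$ for matched units and $\delta_{ij}\le1$ for unmatched ones. The quantity $\delta$ does not ask whether the features approximate the latent type.

The second quantity measures how well the features capture selection. Let $o_i^j:=\pi_{i,T_0+j}/(1-\pi_{i,T_0+j})$. Run the recursion \eqref{eq:step} with $\hat x^j$ replaced by $x^{*j}:=R^jb^{*j}o^j$, and mark the resulting objects with a star. These are the inverse probability weights. Define
\[
A_j:=\min_c\Big\{\frac1n\|x^{*j}-R^j\Phi^jc\|^2+\zeta_j\|c\|^2\Big\},\qquad a^2:=\sum_{j=1}^h\E A_j .
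\]
Taking $c=0$ shows that $a^2\le h\epsilon^{-2h}$ under any selection rule.

\subsection{Error bound}

\begin{theorem}\label{th:upper}
Suppose Assumptions \ref{as:po}--\ref{as:shocks} hold, and set every $\zeta_j$ equal to $\zeta:=\frac1{\kappa n}+\frac{\log T}{\kappa^2T}$. For either choice of $\mathcal X$,
\[
\E\big[\bar\pi^2(\hat\tau-\tau)^2\big]\le C\left\{\frac1{\kappa n}+(a^2+T^{-2})\frac{\log T}{\kappa^2T}+\delta^2\right\},
\]
where $C$ depends only on $h$, $\epsilon$, and $\gamma$.
\end{theorem}

In the nonseparable factor model, $\kappa=1$ and $\delta=0$. The ridge-penalized SC estimator thus has error of order $1/n+\log(T)/T$ for every bounded $g$. Section \ref{sec:models} gives the same rate in the other two examples. The number of features can far exceed $n$, and the penalty requires no knowledge of $a$, $\epsilon$, or $\gamma$.

\subsection{Lower bounds}

Let $\mathcal P$ be the set of designs with no state that satisfy Assumptions \ref{as:po}--\ref{as:shocks} with $\gamma=1$ and $\epsilon=1/4$. Let $\mathcal P(\bar a)$ be the subset with $a\le\bar a$, computed for $z\equiv1$, $\kappa=1$, and $\zeta=1/n+\log(T)/T$.

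\begin{theorem}\label{th:lower}
(a) There is a universal $c>0$ such that every estimator $\check\tau$ satisfies
\[
\sup_{\mathcal P}\E\big[\bar\pi^2(\check\tau-\tau)^2\big]\ge c\Big(\frac1n+\frac{\log T}{T}\Big),\qquad
\sup_{\mathcal P(\bar a)}\E\big[\bar\pi^2(\check\tau-\tau)^2\big]\ge c\Big(\frac1n+\bar a^2\frac{\log T}{T}\Big),
\]
the second for every $\bar a^2\in[2\zeta,1]$.

(b) Let $h=1$. There are two designs in $\mathcal P$ with i.i.d.\ units and $Y_{it}=\eta_i+\lambda_t+e_{it}$, where the $e_{it}$ are independent and mean-zero given $\eta_i$, with the following property. The observed data have the same distribution in both, for every $n$, while the values of $\E[Y_i^{\obs}-Y_i\mid D_i=1]$ differ by at least $1/(9\sqrt{T_0})$.
\end{theorem}

Part (a) matches Theorem \ref{th:upper} over the whole range of $\bar a$, so one estimator is minimax in all these classes at once. The bounds carry over to the dynamic models by adding an irrelevant state. The logarithm has a simple source. If there are somewhat more than $T/\log T$ equally likely kinds of aggregate shock, one kind is often absent from the sample. Selection can depend on exposure to exactly that kind.

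Part (b) shows that knowing the two-way model would improve the worst-case rate by at most a logarithm. It also shows that the faster rate in AH depends on their restrictions on selection.

\subsection{Inference}

We first give an interval that is valid in finite samples under every selection rule allowed by Assumption \ref{as:sel}.

\begin{corollary}\label{cor:ci}
Suppose Assumptions \ref{as:po}--\ref{as:shocks} hold and the basis is exact. Let $n_j$ count the unmatched units with $R_i^{j-1}=1$ in step $j$, and let $L_\alpha:=h\log\{2h^2(T+2)/\alpha\}$. With probability at least $1-\alpha$,
\[
\bar\pi|\hat\tau-\tau|\le\frac{8\sqrt{h/\alpha}}{\gamma^hn}\sum_{j=1}^h\left\{\|(\Phi^j)^\top\hat v^j\|^2+\Big(1+n_j+\frac{nL_\alpha}{\kappa^2T}\Big)\|\hat v^j\|^2\right\}^{1/2}.
\]
\end{corollary}

The right side is observable given a lower bound on $\gamma$. Its constants are conservative. For fixed $\kappa$, the penalty in Theorem \ref{th:upper}, and $n_j=O_p(n\zeta)$, it is $O_p(\sqrt{1/n+\log(T)/T})$. By Theorem \ref{th:lower}(b), no uniformly valid interval for the population effect can shrink faster than $T^{-1/2}$.

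Conventional inference becomes possible when the features capture selection. Let $\mu_i^j:=\lambda_{s,l}+m_l(\eta_i,S_{is},\psi_{s+1:s+l})$ and
\[
\xi_i:=\sum_{j=1}^hv_i^{*j}(Y_i-\mu_i^j),\qquad \sigma_n^2:=\frac1n\sum_i\E[\xi_i^2\mid\cH].
\]
The average of the $\xi_i$ is $\bar\pi$ times the error of the infeasible doubly robust estimator that uses the true hazards and the true conditional means.

\begin{theorem}\label{th:clt}
Let $n,T\to\infty$ with $h,\epsilon,\gamma,\kappa$ fixed, and let $\mathcal X=\R^n$. Under Assumptions \ref{as:po}--\ref{as:shocks} and \ref{as:pen}--\ref{as:tight},
\[
\bar\pi(\hat\tau-\tau)=\frac1n\sum_i\xi_i+o_p(n^{-1/2}).
\]
If $\sigma_n^{-1}=O_p(1)$, then $\sqrt n\,\bar\pi(\hat\tau-\tau)/\sigma_n$ converges in distribution to $\mathcal N(0,1)$.
\end{theorem}

Under random sampling, the group $t$-statistic of \citet{im2010} avoids the need to estimate a variance. Let $\boldsymbol\psi$ denote the path of aggregate shocks.

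\begin{corollary}\label{cor:t}
Suppose that, given $\boldsymbol\psi$, the units' types, untreated paths, hazards, adoption dates, and outcomes $Y_i^{\obs}\in[-1,1]$ are i.i.d. Let $\tau^{\pop}:=\E[Y_i^{\obs}-Y_i\mid D_i=1,\boldsymbol\psi]$ and $\xi_i^{\pop}:=\xi_i+D_i(Y_i^{\obs}-Y_i-\tau^{\pop})$. Suppose $\P(D_i=1\mid\boldsymbol\psi)$ and $\mathrm{Var}(\xi_i^{\pop}\mid\boldsymbol\psi)$ are bounded away from zero. Split the units into a fixed number $B\ge2$ of equal groups, each satisfying the conditions for the expansion in Theorem \ref{th:clt}. Then the $t$-statistic of the $B$ group estimates, centered at $\tau^{\pop}$, converges to the $t_{B-1}$ distribution.
\end{corollary}

\subsection{Statistical assumptions}

The next two assumptions are used only for asymptotic normality. Let $\zeta_0:=\log(n)/n+\log(T)/T$.

\begin{assumption}\label{as:pen}\textsc{(Penalties and approximation)}\\
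(a) $1\gg\zeta_1\gg\dots\gg\zeta_h\gg\zeta_0$; (b) $\delta^2=O(\zeta_0)$; (c) $n\zeta_j\E A_j\to0$ for each $j$.
\end{assumption}

The gaps in (a) can widen arbitrarily slowly. Part (c) says that the squared bias is small relative to $1/n$, and Theorem \ref{th:lower} shows that some such condition is needed.

\begin{assumption}\label{as:tight}\textsc{(Tight heterogeneity)}\\
For each step $j$ and each $\varepsilon>0$ there is an integer $J$ such that, for all large $n$, some $J$-dimensional subspace $V\subset L^2(Q^l)$ satisfies $\frac1n\sum_i\E\,\mathrm{dist}^2\{m_l(\eta_i,S_{is},\cdot),V\}\le\varepsilon$.
\end{assumption}

No rate is required. Suppose the basis is exact with bounded $\beta_l$, the types share one distribution, and neither that distribution, $Q$, nor $\beta_l$ varies with $n$. Then the assumption follows from dominated convergence, because $L^2(Q^l)$ is separable.

\section{Dynamic panel models}\label{sec:models}

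In this section, constants may also depend on the fixed quantities named in the hypotheses.

\subsection{Discrete and linear dynamics}

With an exact basis, $\delta^2$ is controlled by the share of unmatched units. This share is exponentially small if the state keeps moving.

\begin{assumption}\label{as:exc}\textsc{(Variation in the state)}\\
For some $r\le T/2$ and $c_0>0$, $\E[Z_{i,t+r}Z_{i,t+r}^\top\mid\cH_t]\succeq c_0I$ for all $i$ and $t$.
\end{assumption}

For discrete states this says that every state is reached in $r$ periods with probability at least $c_0$. For bounded autoregressions it holds when the idiosyncratic innovations are nondegenerate.

\begin{corollary}\label{cor:exact}
Suppose Assumptions \ref{as:po}--\ref{as:shocks} and \ref{as:exc} hold, the basis is exact, and $\kappa=c_0/8$. With the penalty in Theorem \ref{th:upper}, $\E[\bar\pi^2(\hat\tau-\tau)^2]\le C\{1/n+\log(T)/T\}$.
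\end{corollary}

\subsection{Nonlinear dynamics in a continuous state}

\begin{corollary}\label{cor:cont}
Suppose Assumptions \ref{as:po}--\ref{as:shocks} hold, $S_{it}\in[0,1]^d$, and each $m_l$ is uniformly Lipschitz in the state. Suppose that for a fixed $r\le T/2$, the law of $S_{i,t+r}$ given $\cH_t$ is at least $c_1$ times Lebesgue measure. Let $z$ list the indicators of $k$ equal cubes, with $k$ of order $\min\{n^{d/(d+2)},(T/\log T)^{d/(2d+2)}\}$, and let $\kappa=c_1/(8k)$. With the penalty in Theorem \ref{th:upper},
\[
\E[\bar\pi^2(\hat\tau-\tau)^2]\le C\big\{n^{-2/(d+2)}+(\log(T)/T)^{1/(d+1)}\big\}.
\]
\end{corollary}

Only the dimension of the observed state affects this rate.

\subsection{Low-dimensional selection}

Adoption may depend on a few latent characteristics $\theta_i$, such as a unit's long-run mean and persistence, even when outcomes depend on many more.

\begin{corollary}\label{cor:smooth}
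In the setting of Corollary \ref{cor:exact}, suppose $S_{it}\in[0,1]^d$ and $\pi_{i,T_0+j}=p_j(\theta_i,S_{i,T_0+j-1})$ with $\theta_i\in[0,1]^{d'}$. Suppose each $p_j$ takes values in $[0,1-\epsilon]$ and has bounded derivatives up to an integer order $\varrho>(d'+hd)/2$. Let $\hat\theta_i\in[0,1]^{d'}$ be a function of unit $i$'s history through $T_0$ with $\E\|\hat\theta_i-\theta_i\|^2\le C/T$. Let $\varphi_i^{j,+}$ be the normalized feature map of the Sobolev space of order $\varrho$, evaluated at $(\hat\theta_i,S_{i,T_0},\dots,S_{i,T_0+j-1})$. Then
\[
\E[\bar\pi^2(\hat\tau-\tau)^2]\le C\big\{1/n+(\log(T)/T)^2\big\}.
\]
If $T/\log T\gg\sqrt n$, then Assumption \ref{as:pen} holds for $\zeta_j=L_n^{h-j+1}\zeta_0$ whenever $L_n\to\infty$ slowly enough.
\end{corollary}

Up to a logarithm, $T\gg\sqrt n$ is the requirement that AH obtain for the impact effect in a two-way model. Together with Assumption \ref{as:tight}, it now gives normal inference for dynamic effects under staggered adoption, heterogeneous persistence, and infinitely many factors.

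\section{Conclusion}\label{sec:conc}

When future aggregate shocks resemble past ones, the SC method does not need a factor model. A sequential version estimates dynamic effects at the best possible rate under arbitrary latent heterogeneity and selection on the whole past. The amount of bias that remains is governed by selection, and simplifying the outcome model alone does little to reduce it. Allowing for highly persistent aggregate shocks and finding the sharp rate for continuous states remain open.

\appendix

\section{Discussion}

This section gives informal intuition for $h=1$. The inverse probability weights balance any function of the past, including all our features, up to sampling error. The estimator minimizes imbalance, so it does about as well. The question is what this implies for the future.

Each pre-treatment period exposes the same units to a new aggregate shock. If a contrast between units responded strongly to a typical shock, it would have responded to some of these $T$ shocks. A one-sided matrix martingale inequality makes this statement uniform over contrasts. Uniformity matters because adoption, and hence the contrast, depends on the same past outcomes.

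Dynamics add a difficulty: past shocks hit each unit in its past states, while the next one hits it in its current state. Jensen's inequality resolves this. The average of the squared responses over dates is at least the square of the average response. The factors $K_{it}$ are chosen so that the average response equals the response in the current state. This step needs no stationarity or mixing of the state.

\section{Proofs}

\subsection{Definitions}

Fix a step $j$ and drop the index where possible. We compute the features from untreated paths, so they are defined for all units and $\Phi$ is $\cH_s$-measurable. Rows of units that adopted before step $j$ do not affect the estimator. Since $\frac1T\sum_tK_{it}^2=q_i^\top\hat\Sigma_iq_i=q_i^\top Z_{is}\le1/\kappa$, we have $\|\varphi_i\|^2\le4/\kappa$. Define
\[
\rho_j:=n\zeta_j,\quad x^\circ:=Rbo,\quad v^\circ:=(1-R)b-x^\circ,\quad \Delta:=\hat x-x^\circ,\quad d_j:=\|b^j-b^{*j}\|.
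\]
Then $\hat v=v^\circ-\Delta$. Also $0\le b_i^{*j}\le\epsilon^{1-j}$, and both $b$ and $b^*$ vanish where $R_i^{j-1}=0$. We use two consequences of Assumption \ref{as:sel}.

First, condition on $\cH$ and $R^0,\dots,R^{j-1}$. Then $b$ and $b^*$ are fixed. Among units with $R_i^{j-1}=1$, the variables $(1-R_i)-R_io_i$ are independent, with mean zero and variance $o_i\le1/\epsilon$. Hence, for $\cH$-measurable vectors $f_i$,
\begin{equation}\label{eq:design}
\E\Big[\big\|\textstyle\sum_iv_i^\circ f_i\big\|^2\,\Big|\,\cH\Big]\le\epsilon^{-1}\max_i\|f_i\|^2\ \E[\|b\|^2\mid\cH].
\end{equation}
The same bound holds for $v^*$ and for $v^\circ-v^*$, with $b^*$ and $b-b^*$ in place of $b$.

Second, let $\cG:=\cH_s\vee\sigma(R^0,\dots,R^j)$. The law of $(R^0,\dots,R^j)$ given $\cH$ is $\cH_s$-measurable. So $\cH$-measurable variables have the same conditional law given $\cG$ as given $\cH_s$. The vectors $\hat v$, $v^\circ$, $v^*$, and $\Delta$ are $\cG$-measurable.

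\subsection{Balancing}

Let $m(\psi)\in\R^n$ have entries $m_l(\eta_i,S_{is},\psi)$. Let $\Phi_0$ be the submatrix of $\Phi$ formed by the two middle blocks in \eqref{eq:features}.

\begin{lemma}\label{lem:transfer}
Suppose Assumptions \ref{as:po}--\ref{as:shocks} hold. There is an $\cH_{T_0}$-measurable $\Lambda=\Lambda_1+\dots+\Lambda_l$, with $\Lambda_r\ge0$ and $\E e^{\Lambda_r}\le T+2$, such that the following holds. Put $\omega(v):=\frac{n\Lambda}{\kappa^2T}+\sum_{i:v_i\ne0}\delta_{ij}^2$. Almost surely, for all $v\in\R^n$,
\begin{equation}\label{eq:pathwise}
\int\{v^\top m(\psi)\}^2dQ^l(\psi)\le16\gamma^{-l}\big\{\|\Phi_0^\top v\|^2+\omega(v)\|v\|^2\big\}.
\end{equation}
For every $\cG$-measurable $v$,
\begin{equation}\label{eq:transfer}
\E[(v^\top Y)^2\mid\cG]\le32\gamma^{-2l}\big\{\|\Phi^\top v\|^2+(1+\omega(v))\|v\|^2\big\}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1. Realized and expected responses.} For $t\le T$, let $X_t\in\R^{nk}$ stack the vectors $Z_{it}(Y_{i,t+l}-\lambda_{t,l})$. It is $\cH_{t+l}$-measurable and $\|X_t\|^2\le4n$. Apply Lemma \ref{lem:matrix} to $X_tX_t^\top/(4n)$ along each residue class of $t$ modulo $l$, and add the results:
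\begin{equation}\label{eq:mart}
\sum_{t\le T}\E[X_tX_t^\top\mid\cH_t]\preceq2\sum_{t\le T}X_tX_t^\top+8n\Lambda I .
\end{equation}

\textbf{Step 2. Averaging over dates.} Let $\bar X_t(\psi)$ stack the vectors $Z_{it}m_l(\eta_i,S_{it},\psi)$. By Assumption \ref{as:dyn}, $\E[X_t\mid\cH_t,\psi_{t+1:t+l}]=\bar X_t(\psi_{t+1:t+l})$. Iterating Assumption \ref{as:shocks} shows that the law of $\psi_{t+1:t+l}$ given $\cH_t$ lies between $\gamma^lQ^l$ and $\gamma^{-l}Q^l$. Therefore
\[
\E[X_tX_t^\top\mid\cH_t]\succeq\gamma^l\int\bar X_t(\psi)\bar X_t(\psi)^\top dQ^l(\psi).
\]
Combine this with \eqref{eq:mart} and Jensen's inequality for the average over $t$. Almost surely, for all $y\in\R^{nk}$,
\begin{equation}\label{eq:jensen}
\gamma^l\int\Big\{y^\top\frac1T\sum_t\bar X_t(\psi)\Big\}^2dQ^l(\psi)\le\frac2T\sum_t(y^\top X_t)^2+\frac{8n\Lambda}{T}\|y\|^2 .
\end{equation}

\textbf{Step 3. The current state.} Because \eqref{eq:jensen} holds for all $y$ at once, we may take $y$ to have the random blocks $v_iq_i$. Then $\|y\|\le\|v\|/\kappa$. Also
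\[
y^\top X_t=\sum_iv_iK_{it}Y_{i,t+l}-\lambda_{t,l}\sum_iv_iK_{it},
\]
so $\frac1T\sum_t(y^\top X_t)^2\le2\|\Phi_0^\top v\|^2$. The expression in braces in \eqref{eq:jensen} equals $v^\top\hat m(\psi)$, where $\hat m_i(\psi):=\frac1T\sum_tK_{it}m_l(\eta_i,S_{it},\psi)$. By Cauchy--Schwarz, $\int\{v^\top(m-\hat m)\}^2dQ^l\le\|v\|^2\sum_{i:v_i\ne0}\delta_{ij}^2$. These bounds give \eqref{eq:pathwise}.

\textbf{Step 4. The future outcome.} Given $\cG$ and $\psi_{s+1:s+l}$, the $Y_i$ are uncorrelated, with means $\lambda_{s,l}+m_i(\psi_{s+1:s+l})$ and variances at most one. Thus
\[
\E[(v^\top Y)^2\mid\cG]\le2\Big(\sum_iv_i\Big)^2+2\gamma^{-l}\int\{v^\top m(\psi)\}^2dQ^l(\psi)+\|v\|^2 .
\]
Since $(\sum_iv_i)^2+\|\Phi_0^\top v\|^2\le\|\Phi^\top v\|^2$, inequality \eqref{eq:transfer} follows from \eqref{eq:pathwise}.
\end{proof}

\subsection{Comparison with the oracle weights}

In this subsection and the next, $C$ depends only on $h,\epsilon,\gamma$. Define
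\[
N_j^2:=\|\Phi^\top\Delta\|^2+\rho_j\|\Delta\|^2,\qquad U_j:=\min_c\big\{\|x^\circ-R\Phi c\|^2+\rho_j\|c\|^2\big\}.
\]
Since $\|x^\circ-x^*\|\le d_j/\epsilon$, we have
\begin{equation}\label{eq:U}
U_j\le2nA_j+2d_j^2/\epsilon^2 .
\end{equation}

\begin{lemma}\label{lem:weights}
Suppose Assumptions \ref{as:po}--\ref{as:sel} hold and $\kappa\rho_j\ge1$ for all $j$. Let $E_j:=\sum_{j'\le j}\{n/(\kappa\rho_{j'})+n\E[A_{j'}\mid\cH]\}$ and $E_0:=0$. Then $E_j\le Cn$ and
\[
\E[d_j^2\mid\cH]\le CE_{j-1},\qquad \E[N_j^2\mid\cH]\le C\rho_jE_j .
\]
In particular, $\E[\|b^j\|^2\mid\cH]\le Cn$ and $\E[\|\Delta^j\|^2\mid\cH]\le Cn$.
\end{lemma}

\begin{proof}
The vector $x^\circ$ is feasible, because $b\ge0$ when $\mathcal X=\R_+^n$. Both $x^\circ$ and $\hat x$ vanish where $R_i=0$. The first-order condition at $\hat x$ in the direction of $x^\circ$ is $\langle\Phi^\top\hat v,\Phi^\top\Delta\rangle\ge\rho\langle\hat x,\Delta\rangle$. Substituting $\hat v=v^\circ-\Delta$ and $\hat x=x^\circ+\Delta$ gives
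\[
N_j^2\le\langle\Phi^\top v^\circ,\Phi^\top\Delta\rangle-\rho\langle x^\circ,\Delta\rangle .
\]
Write $x^\circ=R\Phi c+e$ with $c$ attaining $U_j$. The right side is at most
\[
(\|\Phi^\top v^\circ\|+\rho\|c\|)\|\Phi^\top\Delta\|+\rho\|e\|\|\Delta\|,
\]
so Cauchy--Schwarz yields $N_j^2\le2\|\Phi^\top v^\circ\|^2+2\rho U_j$. Now use \eqref{eq:design}, \eqref{eq:U}, $\|b\|^2\le Cn+2d_j^2$, and $1/\kappa\le\rho_j$:
\[
\E[N_j^2\mid\cH]\le C\big\{n/\kappa+\rho_jn\E[A_j\mid\cH]+\rho_j\E[d_j^2\mid\cH]\big\}.
\]
We have $d_1=0$ and $b^2-b^{*2}=\Delta^1$. For $j\ge2$, $b^{j+1}-b^{*j+1}=R(1+o)(b^j-b^{*j})+\Delta^j$. Hence $d_{j+1}\le d_j/\epsilon+N_j/\sqrt{\rho_j}$ for all $j$, and both bounds follow by induction. Finally, $E_j\le Cn$ because $A_j\le\epsilon^{-2h}$.
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Here $\rho=1/\kappa+n\log(T)/(\kappa^2T)$. By \eqref{eq:telescope} it suffices to bound $\E(\hat v^\top Y)^2$ in each step. Write $\hat v^\top Y=(v^\circ)^\top Y-\Delta^\top Y$. The first term has second moment at most $Cn$, by \eqref{eq:design} and Lemma \ref{lem:weights}.

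For the second term we apply \eqref{eq:transfer} to $\Delta$. Let $\Lambda':=\sum_r(\Lambda_r-3\log T)_+$. Since $x_+\le e^x$, we have $\E\Lambda'\le l(T+2)/T^3\le2h/T^2$. Moreover,
\[
1+\omega(\Delta)\le3h\rho+\frac{n\Lambda'}{\kappa^2T}+\sum_i\delta_{ij}^2 .
\]
The last two terms are $\cH$-measurable, and $\E[\|\Delta\|^2\mid\cH]\le Cn$. Therefore
\[
\E(\Delta^\top Y)^2\le C\Big\{\E N_j^2+\frac{n^2}{\kappa^2T^3}+n^2\delta^2\Big\}.
\]
Lemma \ref{lem:weights} gives $\E N_j^2\le C(n/\kappa+\rho na^2)$. Divide by $n^2$ and use $a^2\le C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ci}]
Let $W_j$ be the right side of \eqref{eq:transfer} for $v=\hat v^j$. By the conditional Markov inequality, $((\hat v^j)^\top Y)^2\le2hW_j/\alpha$ except with probability $\alpha/(2h)$. The exponential moment bound gives $\Lambda\le L_\alpha$ except with probability $\alpha/(2h)$. The vector $\hat v^j$ vanishes where $R_i^{j-1}=0$, so the sum in $\omega(\hat v^j)$ is at most $n_j$. Take a union bound over the steps and use \eqref{eq:telescope}. The stated order of the width follows because \eqref{eq:design} and Lemma \ref{lem:weights} give $\E\|\hat v\|^2\le Cn$ and $\E\|\Phi^\top\hat v\|^2\le C\rho n$.
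\end{proof}

\subsection{Lower bounds}

In all the designs below, adoption occurs only at $T_0+1$ and treated outcomes are zero. Estimating $\bar\pi\tau$ is then the same as predicting $\frac1n\sum_iD_iY_i$.

\begin{proof}[Proof of Theorem \ref{th:lower}(a)]
\textbf{The term $1/n$.} Let the $Y_{it}$ be independent fair signs and let the hazard be $1/2$. Using the constant feature gives $a^2\le\zeta$. Given the data, $\frac1n\sum_iD_iY_i$ has variance $\bar\pi/n$, so every estimator has risk at least $1/(2n)$.

\textbf{The design.} Let $N:=\lceil4T_0/\log T_0\rceil$ and $\nu\in(0,1/4]$. The shocks $\psi_t$ are i.i.d.\ uniform on $\{1,\dots,N\}$. For $\vartheta\in\{\pm1\}^N$, the types $\eta_i\in\{\pm1\}^N$ are i.i.d., independent of the shocks, and have independent coordinates with means $\nu\vartheta_r$. Set $Y_{it}=\eta_i(\psi_t)$. Let $r^\star$ be the smallest value absent from $\psi_1,\dots,\psi_{T_0}$. If there is none, the hazard is $1/2$. Otherwise
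\[
1-\pi_{i,T_0+1}=\frac1{2\{1+\nu\vartheta_{r^\star}\eta_i(r^\star)\}}\in[2/5,2/3].
\]
This design is in $\mathcal P$. The odds are $1+2\nu\vartheta_{r^\star}\eta_i(r^\star)$, so $a^2\le4\nu^2+\zeta$. It is therefore in $\mathcal P(\bar a)$ when $\nu=\bar a/4$ and $\bar a^2\ge2\zeta$.

\textbf{The missing shock.} Let $J$ count the absent values. Then
\[
\E J=N(1-1/N)^{T_0}\ge Ne^{-2T_0/N}\ge4\sqrt{T_0}/\log T_0\ge1 .
\]
Since $1-2/N\le(1-1/N)^2$, we have $\E J^2\le\E J+(\E J)^2$. Hence $\P(J>0)\ge(\E J)^2/\E J^2\ge1/2$. The event $\mathcal E:=\{J>0,\ \psi_{T_0+h}=r^\star\}$ thus has probability at least $1/(2N)\ge\log(T_0)/(10T_0)$.

\textbf{The risk.} Give $\vartheta$ the uniform prior, reveal all shocks to the analyst, and work on $\mathcal E$. The pair $(D_i,\eta_i(r^\star))$ is independent of the other coordinates of $\eta_i$, and
\[
\P(D_i=0,\ \eta_i(r^\star)=y)=1/4\qquad\text{for }y=\pm1\text{ and every }\vartheta .
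\]
The coordinate $\eta_i(r^\star)$ is never observed for treated units. The law of the data therefore does not depend on $\vartheta_{r^\star}$, which remains a fair sign given the data. However, $\E[\eta_i(r^\star)\mid D_i=1]=2\nu\vartheta_{r^\star}$. Given the data and $\vartheta$, the quantity $\frac1n\sum_iD_iY_i$ has mean $2\nu\vartheta_{r^\star}\bar\pi$, so its posterior variance is at least $4\nu^2\bar\pi^2$. Since $\E[\bar\pi^2\mid\mathcal E]\ge1/4$, the Bayes risk is at least $\nu^2\log(T_0)/(10T_0)$. Take $\nu=1/4$ for $\mathcal P$ and $\nu=\bar a/4$ for $\mathcal P(\bar a)$, and use $T\le T_0\le2T$.
\end{proof}

\begin{remark}
The timing in Assumption \ref{as:sel} cannot be dropped. If the hazard could depend on $\psi_{T_0+h}$, we could take $N=2T_0$ and set $r^\star=\psi_{T_0+h}$ whenever that value is new. The same argument would give risk at least $1/32$ for all $n$ and $T_0$.
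\end{remark}

\begin{proof}[Proof of Theorem \ref{th:lower}(b)]
Let $\eta_i+1/2$ have the $\mathrm{Beta}(T_0,T_0)$ distribution, and put $\nu:=1/(34\sqrt{T_0})$. Given $\eta_i$, outcomes are independent over time. For $t\le T_0$, $Y_{it}\in\{\pm1/2\}$ has mean $\eta_i$. In design $\pm$, the outcome $Y_{i,T_0+1}\in\{-1,1\}$ has mean $\eta_i\pm\nu$. Both are two-way models.

Drop the index $i$ and let $X$ be the pre-treatment history. Given $X$, $\eta+1/2$ has a Beta distribution whose parameters lie in $[T_0,2T_0]$ and sum to $3T_0$. Its variance is at least $1/(18T_0)$. A log-concave density on $\R$ is bounded by the reciprocal of its standard deviation \citep[Lemma 5.5]{lv2007}, so this density is at most $\sqrt{18T_0}$. A variable with density at most $F$ has mean distance at least $1/(4F)$ from any point. With $\mathrm{med}(X)$ the conditional median, it follows that
\[
\varsigma(X):=\E\big[\,|\eta-\mathrm{med}(X)|\ \big|\ X\big]\ge\frac1{4\sqrt{18T_0}}\ge2\nu .
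\]
In design $\pm$, set the hazard equal to
\[
\frac12\Big\{1\pm\frac{\nu}{\varsigma(X)}\,\mathrm{sign}(\eta-\mathrm{med}(X))\Big\}\in[1/4,3/4].
\]
Then $\P(D=1\mid X)=1/2$ and $\E[\eta\mid X,D]=\E[\eta\mid X]\pm(2D-1)\nu$. Consequently
\[
\E[Y\mid X,D=0]=\E[\eta\mid X],\qquad \E[Y\mid X,D=1]=\E[\eta\mid X]\pm2\nu .
\]
Because $Y$ is binary, the observed data have the same law in the two designs. The effects on the treated differ by $4\nu\ge1/(9\sqrt{T_0})$.
\end{proof}

\subsection{Asymptotic normality}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Fix a step $j$. Assumption \ref{as:pen} gives $\E E_j=O(n/\rho_j)$ and $\E E_{j-1}=o(n/\rho_j)$. By Lemma \ref{lem:weights} and \eqref{eq:U},
\begin{equation}\label{eq:rates}
\E\|\Delta\|^2=O(n/\rho),\qquad \E d_j^2=o(n/\rho),\qquad \rho\,\E U_j=o(n).
\end{equation}
By \eqref{eq:design}, $\|\Phi^\top v^*\|=O_p(\sqrt n)$ and $\|\Phi^\top(v^\circ-v^*)\|=o_p(\sqrt n)$. Also $\sup_v\{1+\omega(v)\}=O_p(n\zeta_0)=o_p(\rho)$.

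\textbf{Step 1. Linearizing the weights.} Let $P$ be the diagonal matrix with entries $P_i:=\P(R_i=1\mid\cH)$, which is $\cH_s$-measurable. Define
\[
\hat M:=\Phi^\top R\Phi+\rho I,\qquad M:=\Phi^\top P\Phi+\rho I,\qquad \tilde v:=v^*-P\Phi M^{-1}\Phi^\top v^* .
\]
Then $\Phi^\top\tilde v=\rho M^{-1}\Phi^\top v^*$. The first-order condition for \eqref{eq:step} is $\rho\hat x=R\Phi\Phi^\top\hat v$. Together with $\hat v=v^\circ+x^\circ-\hat x$, it gives $\Phi^\top\hat v=\rho\hat M^{-1}\Phi^\top(v^\circ+x^\circ)$. Hence
\[
\Phi^\top(\hat v-\tilde v)=\rho\hat M^{-1}\Phi^\top(v^\circ-v^*)+\rho(\hat M^{-1}-M^{-1})\Phi^\top v^*+\rho\hat M^{-1}\Phi^\top x^\circ .
\]
We show that each term is $o_p(\sqrt n)$. For the first, use $\|\rho\hat M^{-1}\|\le1$. For the third, write $x^\circ=R\Phi c+e$ with $c$ attaining $U_j$, and note that $e=Re$. Since $\|\hat M^{-1}\Phi^\top R\Phi\|\le1$ and $\|\hat M^{-1}\Phi^\top R\|\le\rho^{-1/2}$, its norm is at most $\rho\|c\|+\sqrt\rho\|e\|\le\sqrt{2\rho U_j}$.

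For the second term, put $y_i:=M^{-1/2}\varphi_i$, so that
\[
M^{-1/2}(\hat M-M)M^{-1/2}=\sum_i(R_i-P_i)y_iy_i^\top .
\]
Given $\cH$, the summands are independent, have mean zero, and act on a space of dimension at most $n$. Their norms and the norm of their total variance are at most $L:=4/(\kappa\rho)$, because $\|y_i\|^2\le L$ and $\sum_iP_iy_iy_i^\top\preceq I$. By the matrix Bernstein inequality \citep[Theorem 1.4]{tropp2012}, the norm of the sum exceeds $x$ with probability at most $2n\exp\{-x^2/(2L+2Lx/3)\}$. Since $\rho\gg\log n$, this norm is $o_p(1)$. As $M\succeq\rho I$, it follows that $\rho\|\hat M^{-1}-M^{-1}\|=o_p(1)$.

Next, by \eqref{eq:rates} and $\|P\Phi M^{-1}\|\le\rho^{-1/2}$,
\[
\|\hat v-\tilde v\|\le\|\Delta\|+d_j/\epsilon+\|\Phi^\top v^*\|/\sqrt\rho=O_p(\sqrt{n/\rho}).
\]
The vector $\hat v-\tilde v$ is $\cG$-measurable, so \eqref{eq:transfer} gives $\E[\{(\hat v-\tilde v)^\top Y\}^2\mid\cG]=o_p(n)$. With $H:=\Phi M^{-1}\Phi^\top P$, we conclude that
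\[
\hat v^\top Y=(v^*)^\top(Y-HY)+o_p(\sqrt n).
\]

\textbf{Step 2. Replacing the ridge fit by the conditional mean.} Write $\|f\|_P^2:=f^\top Pf$. Given $\cH$, the $v_i^*$ are independent with mean zero. Their variances are at most $C\,\P(R_i^{j-1}=1\mid\cH)\le CP_i/\epsilon$. So $(v^*)^\top(HY-\mu)=o_p(\sqrt n)$ once we show that $\|HY-\mu\|_P^2=o_p(n)$.

Given $\cH_s$ and $\psi_{s+1:s+l}$, the entries of $Y-\mu$ are uncorrelated with mean zero and variance at most one. Thus $\E\|H(Y-\mu)\|_P^2\le\E\tr(H^\top PH)\le4n/(\kappa\rho)=o(n)$.

It remains to bound $(I-H)\mu$. Since $H$ is a weighted ridge smoother and $P\preceq I$, every $f\in\R^n$ satisfies
\begin{equation}\label{eq:ridge}
\|(I-H)f\|_P^2\le\min_c\big\{\|f-\Phi c\|^2+\rho\|c\|^2\big\}=\rho\sup_{v\ne0}\frac{(v^\top f)^2}{\|\Phi^\top v\|^2+\rho\|v\|^2}.
\end{equation}
For the constant vector with entries $\lambda_{s,l}$, this is at most $\rho=o(n)$. Now take $\varepsilon$, $J$, and $V$ from Assumption \ref{as:tight}. Let $(\chi_r)$ be an orthonormal basis of $L^2(Q^l)$ whose first $J$ elements span $V$, and put $f_r:=\int m(\psi)\chi_r(\psi)dQ^l(\psi)$. By Assumption \ref{as:shocks} and Parseval's identity,
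\[
\E\big[\|(I-H)m(\psi_{s+1:s+l})\|_P^2\ \big|\ \cH_s\big]\le\gamma^{-l}\sum_r\|(I-H)f_r\|_P^2 .
\]
The terms with $r>J$ sum to at most $\sum_{r>J}\|f_r\|^2$, whose expectation is at most $n\varepsilon$. For $r\le J$ we have $(v^\top f_r)^2\le\int(v^\top m)^2dQ^l$. By \eqref{eq:pathwise} and \eqref{eq:ridge}, each of these terms is $O_p(\rho)=o_p(n)$. Since $\varepsilon$ is arbitrary, $\|(I-H)\mu\|_P^2=o_p(n)$.

\textbf{Step 3. Conclusion.} We have shown that $(\hat v^j)^\top Y=(v^{*j})^\top(Y-\mu^j)+o_p(\sqrt n)$. Summing over $j$ in \eqref{eq:telescope} gives the expansion. Given $\cH$, the $\xi_i$ are independent, mean-zero, and uniformly bounded. The Berry--Esseen theorem, applied conditionally, gives the normal limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:t}]
By Theorem \ref{th:clt}, in each group $\bar\pi(\hat\tau-\tau^{\pop})$ equals the group average of $\xi_i^{\pop}$ plus $o_p(n^{-1/2})$. Given $\boldsymbol\psi$, the $\xi_i^{\pop}$ are i.i.d., bounded, and mean-zero. Each group's treated share is $\P(D_i=1\mid\boldsymbol\psi)+o_p(1)$. By the Berry--Esseen theorem, after one common rescaling the $B$ errors converge jointly to independent standard normals. The $t$-statistic is invariant to this rescaling, and the continuous mapping theorem applies.
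\end{proof}

\subsection{Proofs of Corollaries \ref{cor:exact}--\ref{cor:smooth}}

Suppose Assumption \ref{as:exc} holds. Apply Lemma \ref{lem:matrix} to $Z_{it}Z_{it}^\top$, $r<t\le T$, along each residue class modulo $r$. This gives $T\hat\Sigma_i\succeq(c_0T/4-\Lambda_1-\dots-\Lambda_r)I$ for variables with exponential moments at most $T+2$. A unit with $\hat\Sigma_i\succeq\kappa I$ is matched. For $\kappa=c_0/8$, a union bound therefore gives
\begin{equation}\label{eq:unmatched}
\P(\text{unit }i\text{ is unmatched})\le r(T+2)\exp\{-c_0T/(8r)\}.
\end{equation}

For Corollary \ref{cor:exact}, $\delta^2$ is at most $h$ times this bound. Apply Theorem \ref{th:upper}.

For Corollary \ref{cor:cont}, Assumption \ref{as:exc} holds with $c_0=c_1/k$. For a matched unit, $\frac1T\sum_tK_{it}m_l(\eta_i,S_{it},\psi)$ averages over past states in the same cube as $S_{is}$. Hence $\delta_{ij}^2\le Ck^{-2/d}$. Theorem \ref{th:upper} and \eqref{eq:unmatched} bound the risk by
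\[
C\big\{k/n+k^2\log(T)/T+k^{-2/d}+Te^{-c_1T/(8rk)}\big\}.
\]
The stated choice of $k$ is $O(\sqrt T)$, so the last term is negligible, and the others give the stated rate.

For Corollary \ref{cor:smooth}, the recursion gives
\[
x^{*1}=R^1o^1,\qquad x^{*j}=R^jo^1o^j\prod_{1<j'<j}(1+o^{j'})\quad\text{for }j\ge2 .
\]
Thus $x_i^{*j}=R_i^jf_j(\theta_i,S_{i,T_0},\dots,S_{i,T_0+j-1})$ for a function $f_j$ with bounded derivatives up to order $\varrho$. The Sobolev space of this order is a reproducing kernel Hilbert space with a bounded kernel, and it contains $f_j$ with bounded norm. So there is a coefficient $c$ with $\|c\|\le C$ for which $(\Phi^jc)_i=f_j(\hat\theta_i,S_{i,T_0},\dots,S_{i,T_0+j-1})$. Because $f_j$ is Lipschitz, $\E A_j\le C(\zeta_j+1/T)\le C\zeta_j$. Theorem \ref{th:upper} and \eqref{eq:unmatched} give the risk bound. If $T/\log T\gg\sqrt n$, then $n\zeta_0^2\to0$. Assumption \ref{as:pen} then holds for any $L_n\to\infty$ with $nL_n^{2h}\zeta_0^2\to0$. \qed

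\section{Technical lemmas}

\begin{lemma}\label{lem:matrix}
Let $\Gamma_1,\dots,\Gamma_N$ be adapted positive semidefinite $p\times p$ matrices with $\tr\Gamma_t\le1$. Write $\E_{t-1}$ for expectation given the preceding $\sigma$-field. There is a random variable $\Lambda\ge0$, measurable at time $N$, such that $\E e^\Lambda\le N+2$ and
\[
\sum_t\E_{t-1}\Gamma_t\preceq2\sum_t\Gamma_t+2\Lambda I .
\]
\end{lemma}

\begin{proof}
Let $W_t:=\sum_{t'\le t}(\frac12\E_{t'-1}\Gamma_{t'}-\Gamma_{t'})$ and $\Lambda:=\max\{0,\lambda_{\max}(W_N)\}$. The matrix inequality holds by definition.

On $[0,1]$ we have $e^{-x}\le1-x/2$. Operator monotonicity of the logarithm then gives $\log\E_{t-1}e^{-\Gamma_t}\preceq-\frac12\E_{t-1}\Gamma_t$. Lieb's theorem implies that $\E\tr e^{F+X}\le\tr e^{F+\log\E e^X}$ for a fixed symmetric $F$ and a random symmetric $X$ \citep[Corollary 3.3]{tropp2012}. Applied conditionally, it shows that $\tr e^{W_t}$ is a supermartingale. Hence $\E\tr e^{W_N}\le p$. Also $\E\tr W_N\ge-N/2$.

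The function $f(x):=e^x-1-x$ is nonnegative and $f(0)=0$, so
\[
\E f(\Lambda)\le\E\tr f(W_N)=\E\tr e^{W_N}-p-\E\tr W_N\le N/2 .
\]
Finally, $e^x\ge2x$ implies $e^x\le2f(x)+2$.
\end{proof}

\end{document}
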